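\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Energy Partition and Asymptotics of Bursts\\ in a Continuum Shell Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bursts of arbitrary size and phase in Parisi's continuum shell model. We show that the energy is the sum of a forward and a backward part which are conserved separately, and that this is the only conservation law which can complete the energy conserving shock condition. With these two conditions the full complex problem has solutions for all times. For every such solution we find the exact energy that reaches $k=\infty$, the position of both fronts and the asymptotic form of both pulses. The forward pulse of a burst supported away from $k=0$ decays as $1/t$.
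\end{abstract}

\section{Introduction}

Shell models replace the Navier--Stokes equation by a chain of amplitudes, one for each scale, which exchange energy with their neighbours \cite{book}. Much of the transfer takes place in short bursts. One would therefore like to know, for a given burst, how much of its energy goes to the small scales, how fast it gets there, and what is left behind.

Parisi \cite{Parisi} obtained a first order partial differential equation from the GOY model by letting the shell spacing go to zero. Andersen, Bohr, Jensen and Olesen \cite{ABJO} found its Riemann invariants and showed that a burst sends out one simple wave in each direction. They treated the two waves as separate scalar problems, with a chosen initial profile and with energy conserving shocks. This gave $u\sim t^{-2/3}k^{-1/3}$ for the forward pulse and $u\sim 1/(kt)$ for the backward one, down to a front $k=C/t$ with $C$ undetermined. They also pointed out that where the two waves overlap a second shock condition is needed. It was not supplied, so the passage from a complex burst to the two pulses remained open. The results are reviewed in \cite{pulses}; a different continuum representation, at fixed shell spacing, is given in \cite{Mailybaev}.

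After a change of variables the Parisi equation is a quadratic system of conservation laws with an umbilic point. For such systems the Riemann problem has been solved \cite{SSMP,SS}, and compactness and existence theorems are known for some classes \cite{ChenKan}. In that theory the field itself is conserved across shocks and energy is dissipated, so its weak solutions are not those of \cite{ABJO}.

Here we find the missing condition and solve the burst problem with it. Section 2 derives the second conservation law and shows that there is no other. Section 3 proves that solutions exist for all times, with no restriction on the size of the data, and then determines the asymptotic form of all of them. The results are collected in the original variables in Section 4.

\section{The Parisi equation and its conservation laws}

\subsection{Characteristic form}

Without forcing and viscosity the equation is
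\begin{equation}\label{parisi}
u_t^*+3ik^2uu_k=-iku^2 .
\end{equation}
As in \cite{ABJO} we put $u=k^{-1/3}v$ and $k=(2x)^{-3/2}$, which gives $v_t^*=ivv_x$. The energy is $\int|u|^2dk/k=3\int|v|^2dx$. Note that $k=\infty$ is the point $x=0$, so the forward cascade moves to the \emph{left} in $x$. With $v=re^{i\phi}$ and $s=\sin3\phi$, the characteristic form found in \cite{ABJO} is
\begin{equation}\label{char}
\partial_tw_\pm\pm r\,\partial_xw_\pm=0,\qquad w_\pm=r^3(1\pm s).
\end{equation}
The states fill the quadrant $w_\pm\ge0$, and its two axes are the simple waves. The map $x\to-x$, $s\to-s$ is a symmetry which exchanges the two families. We call it the mirror.

Write $\partial_\pm=\partial/\partial w_\pm$. Then
\begin{equation}\label{dpm}
6r^3\partial_\pm=r\partial_r\pm3(1\mp s)\partial_s .
\end{equation}
By (\ref{char}), smooth solutions satisfy $\eta_t+\psi_x=0$ whenever
\begin{equation}\label{pair}
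\partial_\pm\psi=\pm r\,\partial_\pm\eta .
\end{equation}
We then call $\eta$ an \emph{entropy} with flux $\psi$. Unless stated otherwise, both are continuous on the closed quadrant and smooth inside it. The energy density $r^2$ is an entropy with flux $\frac23r^3s$.

\subsection{Forward and backward energy}

Let us look for all pairs of the form $\eta=r^2F(s)$, $\psi=r^3G(s)$. By (\ref{dpm}), condition (\ref{pair}) says that
\[
G=F'+sG',\qquad G'=\tfrac23F-sF' .
\]
Hence $G=\frac23sF+(1-s^2)F'$ and $3(1-s^2)F''=sF'$. Besides the constant there is a second solution, the incomplete beta function
\begin{equation}\label{F}
F(s)=c_0\int_{-1}^s\frac{dy}{(1-y^2)^{1/6}},\qquad c_0=\frac{\Gamma(4/3)}{\sqrt\pi\,\Gamma(5/6)} .
\end{equation}
It satisfies $F(s)+F(-s)=1$. With this $F$ and the corresponding $G$ we define
\[
e_\pm=r^2F(\pm s),\qquad j_\pm=r^3G(\pm s).
\]
Then $e_++e_-=r^2$, $j_+-j_-=\frac23r^3s$, and
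\begin{equation}\label{laws}
\partial_te_++\partial_xj_+=0,\qquad \partial_te_--\partial_xj_-=0 .
\end{equation}
Since $e_\pm$ and $j_\pm$ are $C^1$ functions of $v$ in the whole plane, (\ref{laws}) holds for every $C^1$ solution of (\ref{parisi}), whatever its phase.

For $-1\le y\le s$ we have $2^{-1/6}\le(1-y)^{-1/6}\le(1-s)^{-1/6}$. Inserting this in (\ref{F}) gives $(1-s^2)F'\le\frac53F$ and $F\le\frac65(1+s)F'$. Since $G-\frac23F=(1-s)[(1+s)F'-\frac23F]$, it follows that
\begin{equation}\label{speed}
\tfrac23\,re_\pm\le j_\pm\le3\,re_\pm .
\end{equation}
Thus $e_+$ always flows to smaller $k$ and $e_-$ to larger $k$. \emph{The energy is the sum of a backward and a forward part, each of which is conserved and has a flux of one sign.}

The mathematical origin of (\ref{F}) is classical. The energy density obeys $(r^2)_{tt}=\frac12(r^4)_{xx}$, and $e_\pm$ are obtained by cutting in two the Euler--Poisson--Darboux kernel used for such wave equations, as in \cite{LPT}.

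\subsection{Shock conditions}

We require both laws (\ref{laws}) to hold across shocks. A shock of velocity $V$ then satisfies
\begin{equation}\label{RH}
V[e_+]=[j_+],\qquad V[e_-]=-[j_-].
\end{equation}
The sum is conservation of energy. For a jump between rest and a simple wave $s=\pm1$, one condition is empty and the other gives $V=\pm\frac23r$. This is the velocity used in \cite{ABJO}.

There is no freedom in this choice. Suppose that a pair $(\eta,\psi)$, normalised to vanish at $r=0$, is conserved across all these jumps, so that $\psi=\pm\frac23r\eta$ on the axis $s=\pm1$. By (\ref{pair}),
\begin{equation}\label{goursat}
\partial_\pm(r\eta\mp\psi)=\eta\,\partial_\pm r .
\end{equation}
The integrated form of this relation extends by continuity to the axes. There it gives $r\eta=3\int_0^r\eta\,dr$, so $\eta$ is a multiple of $r^2$ on each axis. After subtracting a combination of $e_+$ and $e_-$ we may assume that $\eta=\psi=0$ on both. Integrating (\ref{goursat}) from the axes and adding, we get
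\[
2r\eta=\int_0^{w_+}\eta\,\partial_+r\,dw_++\int_0^{w_-}\eta\,\partial_-r\,dw_- .
\]
At a point where $|\eta|$ is largest on a triangle $r\le R$, this implies
\[
2r|\eta|\le\bigl(2r-r(0,w_-)-r(w_+,0)\bigr)|\eta| ,
\]
so $\eta=0$. \emph{Up to constants, the combinations of $e_+$ and $e_-$ are the only entropies conserved across the shocks of \cite{ABJO}.}

\subsection{Further entropies}\label{entropies}

We now take $U=(e_+,e_-)$ as the unknown, with flux $f(U)=(j_+,-j_-)$. Convexity will always mean convexity in $U$. Define
\[
\Lambda\eta=U\cdot\nabla_U\eta-\eta=\tfrac32(w_+\partial_++w_-\partial_-)\eta-\eta .
\]
The vectors $\partial_\pm U$ are eigenvectors of $f'$ with eigenvalues $\pm r$. For an entropy the matrix $\eta''f'$ is symmetric, so $\eta''(\partial_+U,\partial_-U)=0$. Also $U=\frac32\sum w_\pm\partial_\pm U$ and $\partial_\pm\Lambda\eta=\eta''(U,\partial_\pm U)$. Therefore
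\begin{equation}\label{hess}
\eta''(U_x,U_x)=\frac23\sum_\pm\frac{\partial_\pm\Lambda\eta}{w_\pm}\,(\partial_xw_\pm)^2 ,
\end{equation}
and $\eta$ is convex when $\Lambda\eta$ increases in both $w_+$ and $w_-$. We need four kinds of entropies.

\paragraph{Roots.} Roots of a polynomial generate conservation laws in the manner of Benney \cite{Benney}. For $\mu\ge0$ let $b_\mu$ be the unique root $b_\mu\ge r/2$ of $4b_\mu^3-3r^2b_\mu+r^3s=\mu$. Equivalently,
\begin{equation}\label{cubic}
(b_\mu-r)(2b_\mu+r)^2=\mu-w_+,\qquad (b_\mu+r)(2b_\mu-r)^2=\mu+w_- .
\end{equation}
It increases strictly with $\mu$ and is homogeneous of degree $1/3$ in $(w_+,w_-,\mu)$. Differentiation gives
\begin{equation}\label{db}
\partial_\pm b_\mu=\frac1{6r(2b_\mu\pm r)} .
\end{equation}
Hence $b_\mu$ is an entropy with flux $\frac12r^2-b_\mu^2$. Put $b=b_0$ and $g=\frac12r^2-b^2$. We have $r/2\le b\le r$, and $b$ is concave because $\Lambda b=-b/2$. By (\ref{speed}),
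\begin{equation}\label{coercive}
bj_+-ge_+\ge\bigl(\tfrac23rb+b^2-\tfrac12r^2\bigr)e_+\ge\tfrac1{12}r^2e_+ .
\end{equation}
On the axis $s=1$ we have $b=r/2$ and $g=r^2/4$, and $e_->0$ off this axis. By homogeneity,
\begin{equation}\label{glow}
g\ge\tfrac18r^2-Ce_- .
\end{equation}

Let $\tilde b$ be the mirror image of $b$, and put $\rho=b+\tilde b$, so that $r\le\rho\le2r$. Its dissipation density is
\[
D=-\rho''(U_x,U_x)=\frac13\sum_\pm\frac{\partial_\pm\rho}{w_\pm}(\partial_xw_\pm)^2\ge0 .
\]
Since $\sum w_\pm\partial_\pm\rho=\rho/3$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{grad}
|\partial_\pm\eta|\le C\partial_\pm\rho\quad\Longrightarrow\quad|\eta_x|\le C'(rD)^{1/2}.
\end{equation}
By (\ref{db}) this applies to $b$, and also to $r$, for which $\partial_\pm r=1/(6r^2)$.

\paragraph{A bounded concave entropy.} For $\beta>0$ and $\mu=4\beta^3$ let
\[
H=b+\beta-b_\mu,\qquad \Psi=b_\mu^2-b^2-\beta^2 .
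\]
This is an entropy with flux $\Psi$. By homogeneity,
\[
\Lambda(b_\mu-b)=-\tfrac12(b_\mu-b)-\tfrac32\mu\,\partial_\mu b_\mu .
\]
The right side of (\ref{db}) decreases with $\mu$, so both $b_\mu-b$ and $\partial_\mu b_\mu$ decrease in $w_\pm$. Hence $H$ is concave. Since $b_\mu=\beta$ at the origin, we also get $\max(b,\beta)\le b_\mu\le b+\beta$. The cubic reads $b_\mu^2=\frac34r^2+\beta^3/b_\mu-r^3s/(4b_\mu)$, and $2\beta^3/b_\mu\ge3\beta^2-b_\mu^2$. Therefore
\begin{equation}\label{H}
0\le H\le\min(\beta,r),\qquad g-\frac{r^3}{6\beta}\le\Psi\le2\beta r .
\end{equation}

\paragraph{Entropies supported on one side.} For $\mu>0$ let
\[
A_\mu=(b_\mu^2-r^2)_+^{1/2},\qquad B_\mu=(r^2-b_\mu^2)_+^{1/2},
\]
where $(y)_+=\max(y,0)$. By (\ref{cubic}), $A_\mu>0$ exactly when $w_+<\mu$, and $B_\mu>0$ exactly when $w_+>\mu$. Let $K_\mu$ denote either of them. Where it is positive, (\ref{db}) gives
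\[
\partial_\pm K_\mu=-\frac{K_\mu\,\partial_\pm b_\mu}{b_\mu\mp r},
\]
which is (\ref{pair}) with flux $b_\mu K_\mu$. It also gives
\[
|\partial_-K_\mu|\le\partial_-b,\qquad |\partial_+K_\mu|\le\frac{(b_\mu+r)^{1/2}}{6r|\mu-w_+|^{1/2}} .
\]
For $p\in C_c^\infty(0,\infty)$ the average $\eta=\int p(\mu)K_\mu\,d\mu$ is an entropy which is smooth in the open quadrant, as one sees by taking $\mu-w_+$ as integration variable. It is $O(1+r)$ and its flux is $O(1+r^2)$. Using $w_+\le2r^3$ and the mirror images of (\ref{cubic}) and (\ref{db}), we find
\[
|\partial_+\eta|\le\frac Cr\Bigl(\frac{1+r}{1+w_+}\Bigr)^{1/2}\le\frac Cr\Bigl(\frac r{w_+}\Bigr)^{1/2}\le C\,\partial_+\tilde b .
\]
So $|\partial_\pm\eta|\le C\partial_\pm\rho$. By homogeneity, $\Lambda\eta$ is an average of the same kind, with weight $\frac32(\mu p)'-\frac12p$. From (\ref{hess}) and (\ref{grad}) we conclude that
\begin{equation}\label{dom}
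|\eta''(U_x,U_x)|\le CD,\qquad|\eta_x|\le C(rD)^{1/2}.
\end{equation}

\paragraph{A logarithmic entropy.} Let $h$ be the bounded function with $h(0)=0$ and $h'(s)=\frac29(1-s^2)^{-1/6}\int_0^s(1-y^2)^{-5/6}dy$. It solves $3(1-s^2)h''-sh'=\frac23$. By (\ref{dpm}),
\[
\eta_*=r^2(\log r+h),\qquad \psi_*=r^3\bigl[\tfrac23s(\log r+h)+(1-s^2)h'+\tfrac19s\bigr]
\]
satisfy (\ref{pair}). Since $\Lambda\eta_*=r^2/2$, this entropy is convex.

\section{Solution of the inviscid Parisi equation}

\subsection{Admissible solutions}

We extend the initial data by zero to $x<0$ and solve (\ref{laws}) on the whole line. By (\ref{speed}), energy that enters $x<0$ never returns. It has passed $k=\infty$ and counts as dissipated.

We call $U$, with $e_\pm\ge0$, an \emph{admissible solution} if
\begin{enumerate}
\item $U$ is weakly continuous from $[0,\infty)$ to $L^1(\R)$ and takes the initial data, and $r\in L^4(\R\times(0,T))$ for every $T$;
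\item the laws (\ref{laws}) hold in the sense of distributions;
\item $\eta_t+\psi_x\le0$ for every convex entropy with $|\eta|\le C(1+r^2)$ and $|\psi|\le C(1+r^3)$.
\end{enumerate}
The last requirement is Lax's entropy condition, which excludes expansion shocks.

The pair $U$ determines $|v|$ and $\sin3\phi$. It therefore determines $v$ up to the six symmetries of the equation generated by $v\to e^{2\pi i/3}v$ and $v\to-v^*$. If the initial phase stays in one of the six sectors bounded by the rays $s=\pm1$, as in \cite{ABJO}, we take $v$ in that sector, and $U$ is then equivalent to the complex field. For other data our results describe $|u|$, $\sin3\phi$ and the energy flux.

\subsection{Existence for all times}

We shall show that \emph{an admissible solution exists whenever the initial field $v_0$ is bounded and $\int(1+x^2)|v_0|^2dx<\infty$.} The method is compensated compactness \cite{Tartar,DiPerna}, with integral bounds in place of a maximum principle.

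\subsubsection{The regularised equation}

For $0<\eps\le1$ consider
\begin{equation}\label{visc}
U_t+f(U)_x=\eps U_{xx} .
\end{equation}
We choose smooth, strictly positive, uniformly bounded data with Gaussian decay, converging to the given data in $L^1((1+x^2)dx)$.

The flux is locally Lipschitz on the closed quadrant, because $dG/dF=\frac23F/F'-s$ is bounded. Extending $j_\pm$ to be odd in $e_\pm$ and even in $e_\mp$, we get a local solution in $L^1\cap L^\infty$ by iteration. By (\ref{speed}), each component solves a linear equation $e_t+(Ve)_x=\eps e_{xx}$ with bounded $V$. The fundamental solution of such an equation is bounded above and below by Gaussians \cite{Aronson}. Hence $e_\pm$ stay strictly positive and keep their Gaussian decay, and $U$ is smooth by interior regularity. The integrals $E_\pm=\int e_\pm dx$ are conserved. Since $\|f(U)\|_2\le C\|U\|_\infty$, Duhamel's formula gives
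\[
\|U(t)\|_\infty\le\|U(0)\|_\infty+C_\eps\int_0^t(t-\tau)^{-3/4}\|U(\tau)\|_\infty\,d\tau ,
\]
so the solution is global. Every entropy satisfies
\begin{equation}\label{balance}
\eta_t+\psi_x=\eps\eta_{xx}-\eps\,\eta''(U_x,U_x).
\end{equation}

\subsubsection{Uniform bounds}

Constants may now depend on $T$ and the data, but not on $\eps$. The integrations by parts are justified by a cut-off and the Gaussian decay. Let
\[
M(t)=\int\rho\,dx,\qquad N(t)=\int(1+x^2)r^2dx,\qquad I=\int_0^T\!\!\int r^4\,dx\,dt .
\]
By (\ref{balance}), $M$ increases and $\eps\int_0^T\!\int D\le M(T)$.

To bound $I$ we use an interaction functional of the kind employed in \cite{GP}. Let $Y=\int_{-\infty}^xe_+dx$, so that $Y_t=-j_++\eps\partial_xe_+$. Since $b_t+g_x\ge\eps b_{xx}$,
\[
\frac d{dt}\int(E_+-Y)\,b\,dx\ge\int(bj_+-ge_+)\,dx+2\eps\int e_+b_x\,dx .
\]
By (\ref{grad}),
\[
\sup_xr^3\le C\Bigl(\int r^{1/2}|r_x|\,dx\Bigr)^2\le C\int D\,dx ,
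\]
and so $\int e_+|b_x|\le C\int r^{5/2}D^{1/2}\le C\int D$. Using (\ref{coercive}) and adding the mirror estimate, we obtain $I\le CM(T)$.

On the other hand, $N'\le2N^{1/2}(\int r^4dx)^{1/2}+2\eps(E_++E_-)$, and $M\le CN^{1/2}$. Thus $M(T)\le CN(T)^{1/2}\le C(1+I^{1/2})$. Together these inequalities bound $M$, $N$ and $I$. Finally $\int\eta_*dx$ decreases, and $r^2|\log r|\le r$ for $r\le1$. Altogether
\begin{equation}\label{bounds}
\sup_{t\le T}\int\bigl[\,r+r^2(1+x^2+|\log r|)\bigr]dx+\int_0^T\!\!\int(r^4+\eps D)\,dx\,dt\le C .
\end{equation}

\subsubsection{The limit $\eps\to0$}

We use the div--curl lemma in the form given in \cite{CDM}. Suppose that two sequences of vector fields converge weakly in $L^2$ on a bounded Lipschitz domain, that the divergence of the first and the curl of the second are compact in the dual of $W_0^{1,\infty}$, and that their scalar product is equi-integrable. Then this product converges weakly to the product of the limits.

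Take two averages $\eta_1,\eta_2$ of the kind occurring in (\ref{dom}). By (\ref{bounds}), the fields $(\eta_1,\psi_1)$ and $(\psi_2,-\eta_2)$ are bounded in $L^2_{\rm loc}$, and their product is bounded in $L^{4/3}_{\rm loc}$. On the right of (\ref{balance}), $\eps\eta_x$ tends to zero in $L^1$ and $\eps\eta''(U_x,U_x)$ is bounded in $L^1$. Both terms are therefore compact in the required space, and the lemma applies.

Let $\av\cdot$ denote the mean with respect to the Young measure of a subsequence. We let the weights $p$ run through a countable family of mollifiers and use continuity in $\mu$. At almost every $(x,t)$ we then have, for all $\mu,\nu>0$ and all choices $K,K'\in\{A,B\}$,
\begin{equation}\label{comm}
\av{K_\mu K'_\nu(b_\nu-b_\mu)}=\av{K_\mu}\av{b_\nu K'_\nu}-\av{b_\mu K_\mu}\av{K'_\nu}.
\end{equation}
As in \cite{Serre}, we first use entropies with disjoint supports. If $w_+$ is not constant under the Young measure, there are $0<\mu<\nu$ such that both $w_+<\mu$ and $w_+>\nu$ have positive probability. Then $A_\mu$, $B_\mu$ and $B_\nu$ have positive means, while $A_\mu B_\mu=A_\mu B_\nu=0$. By (\ref{comm}),
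\[
\frac{\av{b_\mu B_\mu}}{\av{B_\mu}}=\frac{\av{b_\mu A_\mu}}{\av{A_\mu}}=\frac{\av{b_\nu B_\nu}}{\av{B_\nu}} .
\]
A further use of (\ref{comm}) now gives $\av{B_\mu B_\nu(b_\nu-b_\mu)}=0$. This is impossible, because $b_\nu>b_\mu$. So $w_+$ is constant, and by the mirror argument so is $w_-$.

A subsequence therefore converges almost everywhere, and $r$ converges in $L^q_{\rm loc}$ for $q<4$. Conditions 2 and 3 pass to the limit. By (\ref{bounds}) and the Dunford--Pettis theorem, all the $U(t)$ with $t\le T$ lie in one weakly compact subset of $L^1$. By (\ref{visc}) and (\ref{bounds}) they are equicontinuous in $t$ as distributions. This gives condition 1 and completes the proof.

\subsection{Asymptotic analysis of the burst}

From now on $U$ is \emph{any} admissible solution whose data are supported in $0<x_1\le x\le x_2$. We assume that $E_+$ and $E_-$ are both positive. If one of them vanishes there is only one pulse, and Section \ref{overlap} is not needed. We treat the backward pulse $e_+$; the forward pulse is its mirror image. Pointwise statements about $r$ hold for each $t$ and almost every $x$.

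\subsubsection{Splitting of the burst}

Define
\[
Y(x,t)=\int_{-\infty}^xe_+\,dx,\qquad Z(x,t)=\int_x^\infty e_-\,dx .
\]
By condition 1 these functions are uniformly continuous on $\R\times[0,T]$. By (\ref{laws}) they belong to $W^{1,4/3}_{\rm loc}$, with $Y_t=-j_+$ and $Z_t=-j_-$, and the totals $E_\pm$ are conserved. Both functions decrease in time. Hence \emph{$e_+=0$ for $x<x_1$ and $e_-=0$ for $x>x_2$ at all times}, whatever shocks have formed.

For $c\ge0$, (\ref{speed}) gives $Y_t+cY_x\le ce_+-\frac23e_+^{3/2}\le c^3/3$. We integrate along almost every line of velocity $c$, and use continuity and $Y_x\ge0$. The result is
\begin{equation}\label{upper}
Y(x,t)\le Y(y,\tau)+\frac{(x-y)_+^3}{3(t-\tau)^2}\qquad(0\le\tau<t).
\end{equation}
In particular $Y\le(x-x_1)_+^3/(3t^2)$ and $Z\le(x_2-x)_+^3/(3t^2)$. So all of $E_+$ eventually leaves every bounded interval to the right, and all of $E_-$ crosses $x=0$. On any bounded interval $J$,
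\begin{equation}\label{decay}
Y+Z\le\frac{C}{t^2},\qquad\int_Jr^2dx\le\frac C{t^2},\qquad\int_Jr\,dx\le\frac Ct .
\end{equation}

\subsubsection{Propagation of a single pulse}

Suppose that $e_-=0$ in a region $Q=\{x>y_0,\ t>\tau_0\}$. There $Y_x=r^2$ and $Y_t=-\frac23r^3$, and condition 3 for $-b$ reads $r_t+(r^2/2)_x\ge0$. We shall show that (\ref{upper}) then becomes the Hopf--Lax formula.

The first step is the argument of De Lellis, Otto and Westdickenberg \cite{DOW}. Let $\zeta$ be smooth and let $Y-\zeta$ have a local minimum at $P\in Q$. We claim that
\begin{equation}\label{touch}
\zeta_t+\tfrac23\zeta_x^{3/2}=0\quad\text{at }P .
\end{equation}
We may assume that the minimum is strict and equal to zero. Put $\omega=(\delta-Y+\zeta)_+$ near $P$, and now let $\av\cdot$ be the average over the set $\omega>0$, which shrinks to $P$ as $\delta\to0$. From $\av{\omega_x}=\av{\omega_t}=0$ we get
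\[
\av{r^2}\to\zeta_x(P),\qquad\tfrac23\av{r^3}\to-\zeta_t(P).
\]
Testing the entropy inequality with $\omega$ gives $\av{r\omega_t+\frac12r^2\omega_x}\le0$, that is,
\[
\av{r^4}-4\av r\av{r^3}+3\av{r^2}^2\le o(1).
\]
The left side is half the mean of $(r-r')^4$ for two independent samples $r,r'$. Hence $\av{(r-\av r)^4}\to0$. Since $\av r$ is bounded, (\ref{touch}) follows.

Next let $W(x,t)$ be the infimum of the right side of (\ref{upper}) over all $(y,\tau)\in\partial Q$ with $\tau<t$. Then $Y\le W\le E_+$. The function $W$ increases in $x$ and decreases in $t$. Moreover
\[
W(x+c\delta,t+\delta)\le W(x,t)+\delta c^3/3\qquad(c,\delta\ge0),
\]
because $(\xi)_+^3/\tau^2$ is convex and homogeneous of degree one in $(\xi,\tau)$. Every mollification of $W$ therefore satisfies $W_t+\frac23W_x^{3/2}\le0$. Choosing $(y,\tau)$ close to $(x,t)$, we see that $W-Y\to0$ at $\partial Q$, uniformly for bounded $t$. The same holds as $x\to\infty$, since $Y\to E_+$.

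Suppose that $W>Y$ at some point. By monotonicity, $W-Y$ has a positive lower bound on an open set. Let $\zeta$ be a fine mollification of $W$ minus $\gamma/(T-t)$, with $T$ large and $\gamma>0$ small. Then $Y-\zeta$ has a negative interior minimum, at which $\zeta_t+\frac23\zeta_x^{3/2}<0$. This contradicts (\ref{touch}). Hence $Y=W$ in $Q$.

The infimum is attained. If $Y(x,t)<Y(y_0,\tau_0)$, it cannot be attained on the initial line, so the minimiser is a point $(y_0,\tau)$. Inequality (\ref{upper}) for this point is an equality at $x$, and differentiating in $x$ gives $r=(x-y_0)/(t-\tau)$. It follows that $Y\ge\frac13(x-y_0)r^2$. We have proved that in $Q$
\begin{equation}\label{lower}
Y(x,t)\ge\min\Bigl(Y(y_0,\tau_0),\ \frac{(x-y_0)^3}{3t^2}\Bigr),
\end{equation}
and that
\begin{equation}\label{point}
\frac{x-y_0}t\le r\le\Bigl(\frac{3Y}{x-y_0}\Bigr)^{1/2}\qquad\text{where }Y<Y(y_0,\tau_0).
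\end{equation}

\subsubsection{The two fronts}

We may always take $y_0=x_2$ and $\tau_0=0$. Then (\ref{upper}) and (\ref{lower}) give, for all $x$ and $t>0$,
\begin{equation}\label{sandwich}
\min\Bigl(E_+,\frac{(x-x_2)_+^3}{3t^2}\Bigr)\le Y(x,t)\le\min\Bigl(E_+,\frac{(x-x_1)_+^3}{3t^2}\Bigr).
\end{equation}
Let $X_+(t)$ be the right end of the support of $e_+$, and $X_-(t)$ the left end of the support of $e_-$. By (\ref{sandwich}) and its mirror image, \emph{at all times}
\begin{equation}\label{fronts}
x_1\le X_\pm(t)\mp(3E_\pm t^2)^{1/3}\le x_2 .
\end{equation}
Behind the backward front, (\ref{point}) gives
\begin{equation}\label{profile}
x-x_2\le t\,r(x,t)\le\frac{(x-x_1)^{3/2}}{(x-x_2)^{1/2}}\qquad(x_2<x<X_+(t)).
\end{equation}
This determines the backward pulse at large $x$. The physical part of the forward pulse lies in the bounded interval $0<x<x_2$, and to find its amplitude we must control the region where the pulses overlap.

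\subsubsection{The region of overlap}\label{overlap}

Let $\xi_+(t)$ be the left end of the support of $e_+$, and $\xi_-(t)$ the right end of the support of $e_-$. These are the rear edges of the pulses. By (\ref{sandwich}) and its mirror image they lie in $[x_1,x_2]$. The first increases and the second decreases, so both have limits. We shall prove that
\begin{equation}\label{small}
t^2Y(x,t)\to0\qquad\text{for every }x<a:=\xi_-(\infty).
\end{equation}
The reason is that backward energy crossing the rear edge of the forward pulse displaces this edge, and the total displacement is finite.

Let $(\eta,\psi)$ be $(b,g)$ or $(H,\Psi)$. These entropies are concave and satisfy $0\le\eta\le r$. Let $\omega\ge0$ be continuous, supported in a fixed bounded interval of $x$, with $\omega_t\in L^{4/3}$ and $\omega_x\in L^2$. Mollifying $\omega$ and using condition 3 and (\ref{decay}), we get
\begin{equation}\label{test}
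\int_T^{T'}\!\!\int(\eta\,\omega_t+\psi\,\omega_x)\,dx\,dt\le\frac{C\sup\omega}{T'}\qquad(0<T<T').
\end{equation}

First take $\eta=b$ and $\omega=\chi(x)(C_1T^{-2}-Y)$. Here $\chi$ is a cut-off equal to one on a bounded interval $J$, and $C_1$ is so large that $\omega\ge0$. Letting $T'\to\infty$ and using (\ref{decay}), we obtain
\[
\int_T^\infty\!\!\int\chi\,(bj_+-ge_+)\le\frac{C}{T^2}\int_T^\infty\!\!\int|\chi'|\,r^2\le\frac C{T^3}.
\]
With (\ref{coercive}) and the mirror estimate this gives
\begin{equation}\label{L4}
\int_T^\infty\!\!\int_Jr^4\,dx\,dt\le\frac C{T^3}.
\end{equation}

Now fix $0<\ell\le1$. Let $\chi$ instead rise linearly from $0$ at $a-2\ell$ to $1$ at $a-\ell$, and be constant elsewhere. The constants below do not depend on $\ell$. Since $a-\ell<\xi_-(T')$, we can choose $0<z<Z(a-\ell,T')$. Put $\Theta=\min(Z/z,1)$. For $t\le T'$ this function equals one on the support of $\chi'$ and vanishes for $x>x_2$. It decreases in $x$ and in $t$, and (\ref{speed}) gives $r|\Theta_x|\le\frac32|\Theta_t|$. We use (\ref{test}) with $\eta=H$ and $\omega=\chi\Theta$. By (\ref{H}),
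\[
\int_T^{T'}\!\!\int\chi'\Psi\le\frac C{T'}+\int_T^{T'}\!\!\int\bigl(\beta|\Theta_t|+2\beta r|\Theta_x|\bigr)\le\frac C{T'}+4\beta\int_T^{T'}\!\!\int|\Theta_t| .
\]
The last double integral is $\int[\Theta(x,T)-\Theta(x,T')]dx$, which tends to $\xi_-(T)-\xi_-(T')$ as $z\to0$. We then let $T'\to\infty$ and use (\ref{glow}) and (\ref{H}):
\begin{equation}\label{edge}
\frac18\int_T^\infty\!\!\int\chi'r^2\le C\int_T^\infty\!\!\int\chi'e_-+\frac1{6\beta}\int_T^\infty\!\!\int\chi'r^3+4\beta\bigl(\xi_-(T)-a\bigr).
\end{equation}

For large $t$ we have $\xi_-(t/2)\le a+\ell$. The mirror image of (\ref{upper}) then gives
\[
\int\chi'e_-\,dx\le\frac{Z(a-2\ell,t)}\ell\le\frac{36\,\ell^2}{t^2}.
\]
Furthermore $r^3\le\frac32(j_++j_-)$ and $\int_T^\infty(j_++j_-)dt=(Y+Z)(x,T)$. Hence $\int_T^\infty\!\int\chi'r^3\le C/T^2$. We put $\beta=R/T$ in (\ref{edge}), multiply by $T$, and let first $T$ and then $R$ tend to infinity. This yields
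\[
\limsup_{T\to\infty}\ T\int_T^\infty\!\!\int\chi'r^2\le C\ell^2 .
\]
Finally, by (\ref{speed}) and (\ref{L4}),
\[
Y(a-2\ell,T)\le\int\chi'Y(x,T)\,dx=\int_T^\infty\!\!\int\chi'j_+\le3\Bigl(\int_T^\infty\!\!\int\chi'r^2\Bigr)^{1/2}\Bigl(\frac C{\ell T^3}\Bigr)^{1/2}.
\]
Thus $\limsup T^2Y(a-2\ell,T)\le C\ell^{1/2}$. Since $Y$ increases in $x$ and $\ell$ is arbitrary, (\ref{small}) follows.

\subsubsection{Asymptotic form of the pulses}

Let $x_f$ be the smaller and $x_b$ the larger of $\xi_+(\infty)$ and $\xi_-(\infty)$.

If $y<x_b$, then $t^2Y(y,t)\to0$. Indeed, either $y<\xi_+(\infty)$ and $Y(y,t)$ eventually vanishes, or (\ref{small}) applies. We use (\ref{upper}) with $\tau=\kappa t$, and let $t\to\infty$, $\kappa\to0$ and $y\to x_b$ in this order. This gives
\[
\limsup_{t\to\infty}t^2Y(x,t)\le\tfrac13(x-x_b)_+^3 .
\]

If $y_0>x_b$, then for large $\tau_0$ we have $e_-=0$ in $Q$, and $Y(y_0,\tau_0)>0$. On a bounded interval $Y$ eventually falls below this value, so (\ref{lower}) and (\ref{point}) apply. Letting $y_0\to x_b$, we find that $t^2Y\to\frac13(x-x_b)_+^3$ for every $x$. The convergence is locally uniform by monotonicity. By (\ref{point}), $tr\to x-x_b$ uniformly on compact subsets of $x>x_b$. The mirror argument treats $Z$ and the region $x<x_f$.

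We have thus shown that \emph{there are numbers $x_1\le x_f\le x_b\le x_2$ such that}
\begin{equation}\label{limit}
t^2e_+\to(x-x_b)_+^2,\qquad t^2e_-\to(x_f-x)_+^2\qquad\text{in }L^1_{\rm loc}(\R),
\end{equation}
\emph{and $t|v|$ tends to the distance from $x$ to $[x_f,x_b]$, locally uniformly outside this interval.}

\section{Conclusion}

We return to the variable $k$. Let $u_0=|u_0|e^{i\phi_0}$ be any bounded complex burst supported in $0<k_{\min}\le k\le k_{\max}$. Its forward and backward energies are
\begin{equation}\label{partition}
{\cal E}_f=\int|u_0|^2F(-\sin3\phi_0)\frac{dk}k,\qquad{\cal E}_b=\int|u_0|^2F(\sin3\phi_0)\frac{dk}k ,
\end{equation}
with $F$ given by (\ref{F}). We assume that both are positive. An admissible solution exists for all times, and every admissible solution has the following properties.

\emph{Exactly ${\cal E}_f$ is lost at $k=\infty$, and exactly ${\cal E}_b$ goes to $k=0$.} For the constant initial phase $\pi/4$ used in \cite{ABJO}, the forward share is $F(-1/\sqrt2)$, or about $17\%$, whatever the shape of the burst.

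\emph{The time $t_*$ at which the loss begins satisfies}
\begin{equation}
\frac1{k_{\max}\sqrt{8{\cal E}_f}}\le t_*\le\frac1{k_{\min}\sqrt{8{\cal E}_f}} .
\end{equation}
This is (\ref{fronts}) at $X_-=0$, with $3E_-={\cal E}_f$.

\emph{As $t\to\infty$, the two pulses are}
\begin{align}
|u|_{\rm forward}&=\frac{1+o(1)}{2t}\bigl(k_f^{-2/3}-k^{-2/3}\bigr)k^{-1/3},\qquad k>k_f,\label{fw}\\
|u|_{\rm backward}&=\frac{1+O\bigl((k/k_{\min})^{2/3}\bigr)}{2kt},\qquad k_e(t)<k<\tfrac12k_{\min},\label{bw}\\
k_e(t)&=\frac{1+O(t^{-2/3})}{t\sqrt{8{\cal E}_b}} .\label{ke}
\end{align}
Here $k_f=(2x_f)^{-3/2}$ lies in $[k_{\min},k_{\max}]$, and the field vanishes below the front $k_e$. Formula (\ref{fw}) is uniform on $k\ge k'$ for each $k'>k_f$. By (\ref{limit}), the energy remaining at time $t$ is
\[
{\cal E}_b+\frac{1+o(1)}{8k_f^2t^2}.
\]

Formulas (\ref{bw}) and (\ref{ke}) establish the backward pulse of \cite{ABJO} for the full complex equation and fix its unknown constant from the initial data. Formula (\ref{fw}) confirms the Kolmogorov slope but changes the decay from $t^{-2/3}$ to $1/t$. The slower law was derived from a profile $u_0\propto k$ reaching down to $k=0$, whose tail keeps feeding the cascade. It does not hold for a burst supported away from $k=0$.

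We have not proved that admissible solutions are unique, and we have no formula for $k_f$. The energies (\ref{partition}), the bounds on $t_*$ and the laws (\ref{bw}) and (\ref{ke}) are the same for all admissible solutions. The results concern the continuum equation with energy conserving shocks. In the discrete model at small spacing, the simulations of \cite{pulses} show trains of pulses in place of shocks, and whether (\ref{partition}) also gives the partition of energy there is open.

\begin{thebibliography}{99}

\bibitem{book} T. Bohr, M. H. Jensen, G. Paladin and A. Vulpiani, \emph{Dynamical Systems Approach to Turbulence}, Cambridge University Press (1998).

\bibitem{Parisi} G. Parisi, A mechanism for intermittency in a cascade model for turbulence, unpublished (1990).

\bibitem{ABJO} K. H. Andersen, T. Bohr, M. H. Jensen and P. Olesen, Bursts and shocks in a continuum shell model, arXiv:chao-dyn/9803032.

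\bibitem{pulses} K. H. Andersen, T. Bohr, M. H. Jensen, J. L. Nielsen and P. Olesen, Pulses in the zero-spacing limit of the GOY model, Physica D {\bf 138}, 44 (2000); arXiv:chao-dyn/9905016.

\bibitem{Mailybaev} A. A. Mailybaev, Continuous representation for shell models of turbulence, arXiv:1409.4682.

\bibitem{SSMP} M. Shearer, D. G. Schaeffer, D. Marchesin and P. Paes-Leme, Solution of the Riemann problem for a prototype $2\times2$ system of non-strictly hyperbolic conservation laws, Arch. Rational Mech. Anal. {\bf 97}, 299 (1987).

\bibitem{SS} D. G. Schaeffer and M. Shearer, Riemann problems for nonstrictly hyperbolic $2\times2$ systems of conservation laws, Trans. Amer. Math. Soc. {\bf 304}, 267 (1987).

\bibitem{ChenKan} G.-Q. Chen and P. T. Kan, Hyperbolic conservation laws with umbilic degeneracy I, Arch. Rational Mech. Anal. {\bf 130}, 231 (1995).

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. {\bf 163}, 415 (1994).

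\bibitem{Benney} D. J. Benney, Some properties of long nonlinear waves, Stud. Appl. Math. {\bf 52}, 45 (1973).

\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman (1979).

\bibitem{DiPerna} R. J. DiPerna, Convergence of approximate solutions to conservation laws, Arch. Rational Mech. Anal. {\bf 82}, 27 (1983).

\bibitem{Aronson} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa {\bf 22}, 607 (1968).

\bibitem{GP} F. Golse and B. Perthame, Optimal regularizing effect for scalar conservation laws, Rev. Mat. Iberoam. {\bf 29}, 1477 (2013).

\bibitem{CDM} S. Conti, G. Dolzmann and S. M\"uller, The div--curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$, C. R. Math. {\bf 349}, 175 (2011); arXiv:0907.0397.

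\bibitem{Serre} D. Serre, La compacit\'e par compensation pour les syst\`emes hyperboliques non lin\'eaires de deux \'equations \`a une dimension d'espace, J. Math. Pures Appl. {\bf 65}, 423 (1986).

\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg, Minimal entropy conditions for Burgers equation, Quart. Appl. Math. {\bf 62}, 687 (2004).

\end{thebibliography}

\end{document}
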